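\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pol}{\mathfrak{P}}
\newcommand{\Alg}{\mathfrak{A}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ih}{\frac{\mathrm{i}}{\hbar}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\sh}{\hat{\mathsf{s}}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Exact Ward identities for time-ordered products and observables of quantum gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, in perturbative algebraic quantum field theory on curved spacetimes, a single set of local and covariant contact terms removes all terms with two or more arguments from the anomalous Ward identities of all continuous local derivations simultaneously. This holds in the free and in the interacting theory. The contact terms depend on the integrands of the local functionals. They are finite parts of a short-distance expansion, which we prove for arbitrary polynomial interactions. In every anomaly-free gauge theory it follows that BRST-invariant local operators have BRST-invariant time-ordered products, which depend only on cohomology classes up to exact terms. Neither the vanishing of the cohomology at ghost number one nor a contracting homotopy is needed, so abelian factors of the gauge group are allowed. Counterexamples show that the term with one argument cannot be removed, that the dependence on integrands is unavoidable, and that invariance up to a divergence is not sufficient.
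\end{abstract}

\section{Introduction}

Symmetries constrain time-ordered products through Ward identities, and renormalisation can violate these identities by local terms. In perturbative algebraic quantum field theory~\cite{BF00,HW01,HW02} the violation is described by the anomalous master Ward identity~\cite{DB02,BD08}, on which the constructions of Yang--Mills theory~\cite{H08} and of general gauge theories~\cite{FR13} are based. Fr\"ob~\cite[Thm.~3]{F19} proved that every local and covariant derivation $D$ of the free-field algebra satisfies an identity of this type,
\begin{equation}\label{awi}
D\,\T\Big[\exp_\otimes\Big(\ih F\Big)\Big]=\ih\,\T\Big[(\mathcal D+\mathcal A)(\mathrm e_\otimes^F)\otimes\exp_\otimes\Big(\ih F\Big)\Big],
\end{equation}
with local $n$-linear maps $\mathcal D_n+\mathcal A_n$, $n\ge1$. He computed the classical parts $\mathcal D_n$ for derivations with a quadratic generator. For the interacting BRST differential he showed that the corresponding maps form an $L_\infty$ algebra, and constructed contact terms that make time-ordered products of observables gauge invariant. The $L_\infty$ structure has since been related to the Wess--Zumino condition~\cite{BDFR24} and studied in twisted theories~\cite{GKW24}.

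However, the terms with $n\ge2$ have been treated one symmetry at a time, and for gauge theories by cohomological arguments~\cite{H08,FHH16,F19}. The most general result that we know of is~\cite[Thm.~12]{F19}. It assumes that the cohomology $H^1(\s)$ of the classical BRST differential vanishes and that a contracting homotopy exists. The first assumption fails for electrodynamics and for the Standard Model, where the abelian ghost is a non-trivial cocycle~\cite{BBH00}.

In this article we replace the cohomological argument by an analytic one, which does not refer to any particular symmetry. We prove:
\begin{itemize}
\item A short-distance expansion for products of interacting time-ordered products, for arbitrary polynomial interactions, Theorem~\ref{thm_ope}.
\item The existence of contact terms, independent of $D$, that remove all terms with $n\ge2$ from the Ward identity of every continuous local derivation $D$, Theorem~\ref{thm_main}. This is the main result. It also expresses all the maps $\mathcal D_n+\mathcal A_n$, to all orders in $\hbar$, through the one with $n=1$.
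\item The gauge invariance of the corrected time-ordered products of local observables, at all ghost numbers and with no assumption on the cohomology, Theorem~\ref{thm_gauge}.
\item Three counterexamples to stronger versions of these statements, Theorem~\ref{thm_sharp}.
\end{itemize}

Several ingredients go back to earlier work. Our subtraction is a version of Hadamard's finite part. Extensions of distributions that commute with multiplication by polynomials appear in~\cite[Sect.~3.2]{Hor}. Nikolov~\cite{N09} used such extensions for Euclidean Feynman amplitudes, and traced anomalies to their failure to commute with derivatives. The relation between point splitting and BRST anomalies is discussed in~\cite{GKW24}. Restoring Lorentz covariance by complete reducibility is standard~\cite{HW02,DF04}. Finally, Hollands~\cite{H07} proved the operator product expansion for a renormalisable scalar theory in curved spacetime by cutting the interaction into dyadic shells; see also~\cite{F21}, and~\cite{FH16} for Euclidean Yang--Mills theory. The proof of Theorem~\ref{thm_ope} uses a continuous version of Hollands' decomposition.

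\section{Perturbative algebraic quantum field theory}

We work in the off-shell framework of~\cite[Sect.~2]{F19}, on a globally hyperbolic spacetime $(M,g)$ of dimension $m\ge2$. The symbol $\Phi$ denotes all fields, including the antifields, which do not propagate. Constant ghosts and auxiliary Grassmann parameters are treated as coefficients. Using the latter, we take the arguments of multilinear maps to be even; the signs for odd arguments follow by polarisation. All objects are formal series in $\hbar$ and in a coupling $\lambda$, with finitely many negative powers of $\hbar$ at each order in $\lambda$. Statements about finiteness, smoothness and convergence refer to each coefficient separately.

Let $\Pol$ be the space of polynomial functionals $U[\Phi]=\sum_k u_k(\Phi^{\otimes k})$ whose kernels $u_k$ are compactly supported distributions. A family in $\Pol$ is convergent, bounded or smooth if its degree is bounded and its kernels have this property in $\mathcal E'$. By the Banach--Steinhaus theorem this can be tested on each smooth configuration $\Phi$. The free-field algebra $\Alg\subset\Pol$ is defined by the condition that $\mathrm{WF}(u_k)$ does not meet $\overline V{}_+^k\cup\overline V{}_-^k$, where $\overline V_\pm$ are the closed light cones. Its product is
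\begin{equation}
U\star U'=\sum_{k\ge0}\frac{(\mathrm i\hbar)^k}{k!}\big\langle U^{(k)},(G^+)^{\otimes k}\,U'^{(k)}\big\rangle ,
\end{equation}
with a Hadamard two-point function $G^+$. A different choice of $G^+$ changes the description by a homeomorphism of $\Pol$.

If one of the two factors lies in $\Alg$, its contraction with $(G^+)^{\otimes k}$ is a smooth function of the remaining $k$ points; the argument is given, with parameters, in the proof of Theorem~\ref{thm_ope}. Left and right multiplication by elements of $\Alg$ therefore extend continuously to $\Pol$. Since $\Alg$ is dense, the product remains associative as long as at most one factor lies outside $\Alg$.

An \emph{integrand} is a polynomial in the fields and their covariant derivatives with smooth, compactly supported coefficients. We denote the space of integrands by $\I$, those supported in an open set $V$ by $\I_V$, and the space of their values at a point $x$ by $\I_x$. Integration maps $\I$ onto the space $\F$ of local functionals, and $\I_V$ onto $\F_V$.

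The time-ordered products $\T_n\colon\F^{\otimes n}\to\Alg$ are graded symmetric, local and covariant, field independent and causally factorising, and $\T_1$ is Hadamard normal ordering. We fix an interaction $L=\int\mathcal L$ with an even $\mathcal L\in\I$ of order $\lambda$; the case $L=0$ is allowed. With $S(F)=\T[\exp_\otimes(\ih F)]$, the interacting time-ordered products $\T_L$ and their connected parts $\T_L^{\rm c}$ are defined by
\begin{equation}
S_L(F)=S(L)^{-1}\star S(L+F)=\T_L\Big[\exp_\otimes\Big(\ih F\Big)\Big]=\exp_\star\Big[\ih\T_L^{\rm c}(\mathrm e_\otimes^F)\Big].
\end{equation}
We use the following facts from~\cite[Sect.~2]{F19}. Neither $\T_L$ nor $\T^{\rm c}_L$ contains negative powers of $\hbar$. If $\supp G\cap J^+(\supp F)=\emptyset$, then
\begin{equation}\label{causal}
S_L(F+G)=S_L(F)\star S_L(G),\qquad S_{L+F}(G)=S_L(G).
\end{equation}
Now suppose that a change $L'$ of the interaction vanishes near $J^+(\supp F)\cap J^-(\supp F)$. We can then write $L'=L'_++L'_-$ with $\supp L'_\pm\cap J^\mp(\supp F)=\emptyset$, and~\eqref{causal} gives the well-known relation~\cite{BF00}
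\begin{equation}\label{conj}
S_{L+L'}(F)=S_L(L'_-)^{-1}\star S_L(F)\star S_L(L'_-).
\end{equation}

By field independence, $\T_n(\int A_1\otimes\dots\otimes\int A_n)$ has a Wick expansion. It is a finite sum of terms $\int t(x_1,\dots,x_n)A_1'(x_1)\cdots A_n'(x_n)$, where $A_i'$ is a partial derivative of the polynomial $A_i$ and the \emph{Wick coefficient} $t$ is a numerical distribution. To describe $t$ at short distances, let $e$ be an orthonormal frame at $x$. It includes a spin frame if there are spinors, and a gauge frame if there is a background connection with compact structure group. Put
\begin{equation}
\psi_{e,\rho}(y)=\exp_x(\rho\,y^ae_a),
\end{equation}
and trivialise all bundles by radial parallel transport. The rescaled metric $\rho^{-2}\psi_{e,\rho}^*g$ is smooth in $(e,\rho)$ across $\rho=0$. We call a function of $e$ \emph{polynomial} if, over each point $x$, it is a polynomial in the matrix entries of the transformation relating $e$ to a fixed frame, with degree locally bounded in $x$. Frame components of tensors are examples.

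As in~\cite{F19}, the time-ordered products are assumed to satisfy the scaling, microlocal and smoothness axioms of Hollands and Wald (T2--T4 in~\cite{HW02}; see also~\cite{HW05,H08}). We use them in the following form. If $t$ is $G^+$ or a Wick coefficient, then for bounded $y$ and small $\rho>0$
\begin{equation}\label{scaling}
t\big(\psi_{e,\rho}(y_1),\dots,\psi_{e,\rho}(y_n)\big)=\sum_{a\in\mathbb Z,\ j\ge0}\rho^a(\ln\rho)^j\,t_{aj}(e,\rho;y).
\end{equation}
The sum is finite, and the $t_{aj}$ are distributions in all variables, defined across $\rho=0$, with two properties:
\begin{itemize}
\item[(S1)] Let $k_1,\dots,k_n$ be the $y$-components of a covector in $\mathrm{WF}(t_{aj})$. For $G^+$, both $k_1$ and $k_2$ are non-zero, and they lie in fixed, opposite closed light cones of the rescaled metric. For a Wick coefficient, at least two of the $k_i$ are non-zero, and the $k_i$ lie neither all in $\overline V_+$ nor all in $\overline V_-$. In particular, $t_{aj}$ depends smoothly on $(e,\rho)$.
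\item[(S2)] The Taylor coefficients of $t_{aj}$ in $\rho$ at $\rho=0$ are polynomial in $e$.
\end{itemize}
Indeed, covariance and almost homogeneous scaling express the left-hand side of~\eqref{scaling} through distributions belonging to the rescaled metric. Property (S1) is the smoothness axiom for this family of metrics. The statement on the $k_i$ is read off from the earliest and latest vertices of the graphs in axiom T3. Property (S2) is the scaling expansion of~\cite[Sect.~4.1]{HW02}. It follows from the chain rule, since the Taylor coefficients of the background and of the smooth part of $G^+$ are frame components of tensors at $x$.

By (S1), one entry of a time-ordered product need not be smeared:
\begin{equation}\label{point}
\T_L\Big(\int fA\otimes F_2\otimes\dots\otimes F_n\Big)=\int f(x)\,\T_L\big(A(x)\otimes F_2\otimes\dots\otimes F_n\big)\rd x ,
\end{equation}
with a smooth $\Pol$-valued function of $x$ on the right. With a single entry, $\T_L$ is the identity to lowest order in $\hbar$ and $\lambda$, and is thus injective on $\F$ and on $\I_x$. Moreover, $\T_1$ maps $\I_x$ onto the functionals supported at $x$.

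Lastly, the polynomial functions on the frames at $x$ form a completely reducible representation of the structure group, in which only the constants are invariant. We denote the projection onto the constants by $\langle\,\cdot\,\rangle$. It does not depend on a reference frame. On functions of bounded degree it is a finite linear combination of point evaluations, so it preserves smoothness in $x$.

\section{Short-distance expansion}

We consider functions of $\rho$ and of parameters $p=(e,s)$, where $s$ ranges over a cube $[0,1]^l$, $l\ge0$. Such a function is \emph{regular} if it is smooth for small $\rho\ge0$ and its Taylor coefficients at $\rho=0$ are polynomial in $e$, with degree independent of $s$. It is \emph{log-regular} if it is a finite sum of regular functions multiplied by factors $\rho^a(\ln\rho)^j$, with $a\in\mathbb Z$ and $j\ge0$.

Let $\ball_r\subset\mathbb R^m$ be the closed Euclidean ball of radius $r$. A \emph{shrinking functional of radius $r$} is a finite sum of terms
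\begin{equation}
\int h(e,\rho;y)\,B\big(\psi_{e,\rho}(y)\big)\rd y ,
\end{equation}
where $B$ is a monomial in the components of the fields and their covariant derivatives, and $h$ is log-regular with values in the test functions supported in $\ball_r$. An example is $\int(\chi\circ\psi_{e,\rho}^{-1})A$ for a fixed integrand $A$ and a fixed test function $\chi$.

\begin{theorem}\label{thm_ope}
Let $X(e,\eps)$ be a $\star$-product of interacting time-ordered products $\T_L$. Assume that their entries are shrinking functionals of radius $1$, taken at $\rho=\eps$, except possibly for one entry $A(x)$ with $A\in\I$, where $x$ is the base point of $e$. Then for every integer $K\ge0$
\begin{equation}\label{ope}
X(e,\eps)=\sum_{k\le K}\sum_{j\ge0}\eps^k(\ln\eps)^j\,\T_L\big(c_{kj}(e)\big)+O\big(\eps^{K+1/2}\big)\qquad(\eps\to0)
\end{equation}
in $\Pol$, with a finite sum. The coefficients $c_{kj}(e)\in\I_x$ are unique, smooth and polynomial in $e$, and depend on $\mathcal L$ only through its germ at $x$.
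\end{theorem}

\begin{remark}
There is no restriction on the dimension of the interaction. For non-renormalisable interactions the most singular power of $\eps$ depends on the order in $\lambda$, but the proof does not need a bound on it.
\end{remark}

\begin{proof}
We first study the theory in which the interaction is cut off at the scale $\eps$, and then move the cutoff back. Call a family $W(p,\rho)\in\Pol$ supported in $\psi_{e,\rho}(\ball_{20})$ \emph{admissible} if the rescaled functional $\hat W$, defined by $\hat W[\Phi\circ\psi_{e,\rho}]=W[\Phi]$, has bounded degree and log-regular kernels.

\emph{Step 1: admissible families.} Let $Y$ be a free time-ordered product of shrinking functionals of radius $20$ and of at most one entry in $\I_x$, the latter smooth and polynomial in $e$. By the Wick expansion and~\eqref{scaling}, $\hat Y[\varphi]$ is a sum of terms
\[
\rho^a(\ln\rho)^j\int t_{a'j'}(e,\rho;y)\,h(e,\rho;y)\,P_1(y_1)\cdots P_n(y_n)\rd y .
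\]
Here $h$ is regular and the $P_i$ are monomials in the derivatives of $\varphi$. The variable belonging to an entry in $\I_x$ is set to zero instead of being integrated. By (S1), no covector in the wave front set has vanishing components in all the integrated variables. The integral is therefore smooth in the other variables~\cite[Thm.~8.2.12]{Hor}. It is regular by (S2) and the Leibniz rule, so $Y$ is admissible.

Suppose now that $Y$ has no entry in $\I_x$, and let $W$ be admissible. In $Y\star W$ the kernels of $\hat W$ are paired with expressions
\[
\int t_{aj}(e,\rho;y)\,\tilde h(e,\rho;y)\prod_{l=1}^k(\partial^{\gamma_l}G^+_{a_lj_l})(e,\rho;y_{i_l},z_l)\rd y ,
\]
where $\tilde h$ is smooth, compactly supported in $y$ and polynomial in $\varphi$. Singular covectors of the factors $G^+$ have $y$-components which lie in one closed cone and do not all vanish. Those of $t_{aj}$ have $y$-components which do not all lie in the opposite closed cone. Hence no non-trivial sum of such covectors has vanishing $y$-components. By~\cite[Thms.~8.2.10, 8.2.12]{Hor} the product exists and the integral is smooth in $(e,\rho,z)$. It is again regular by (S2). Thus $Y\star W$ is admissible, and in the same way so is $W\star Y$.

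\emph{Step 2: moving the cutoff.} Choose $\rho_0>0$ such that $\psi_{e,\rho_0}(\ball_{20})$ lies in a causally convex normal neighbourhood of $x$ on which the metric is close to the Minkowski metric. In the rescaled coordinates we then have, for all $\rho\le\rho_0$,
\begin{gather*}
J^+(\ball_1)\cap\ball_{20}\subset\{y^0>-2\},\qquad J^-(\ball_1)\cap\ball_{20}\cap\{y^0\ge-3\}\subset\ball_9,\\
J^+(\ball_1)\cap J^-(\ball_1)\subset\ball_9 .
\end{gather*}
Take a test function $\zeta$ supported in $\ball_{20}$ with $\zeta=1$ on $\ball_{10}$. Take also a smooth function $\vartheta$ of $y^0$ with $\vartheta=1$ for $y^0\le-3$ and $\vartheta=0$ for $y^0\ge-2$. Define the shrinking functionals
\[
L_\rho=\int(\zeta\circ\psi_{e,\rho}^{-1})\,\mathcal L,\qquad \dot L^-_\rho=-\int\big((\vartheta\,y\cdot\partial\zeta)\circ\psi_{e,\rho}^{-1}\big)\,\mathcal L .
\]
The support of $\dot L_\rho^-$ avoids the causal future of $\psi_{e,\rho}(\ball_1)$, and that of $\rho\partial_\rho L_\rho-\dot L^-_\rho$ avoids its causal past.

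For $\eps\le\rho\le\rho_0$, let $X^{(\rho)}$ be $X(e,\eps)$ with $L$ replaced by $L_\rho$. The infinitesimal form of~\eqref{conj} gives
\begin{equation}\label{flow}
\rho\partial_\rho X^{(\rho)}=\beta_\rho X^{(\rho)},\qquad \beta_\rho U\equiv\ih\big[U,\T_{L_\rho}(\dot L_\rho^-)\big]_\star .
\end{equation}
This holds for products because $\beta_\rho$ is a derivation, and for an unsmeared entry by continuity. Also by~\eqref{conj}, we have $X=\alpha X^{(\rho_0)}$, where $\alpha$ is the conjugation with a fixed element of $\Alg$. Since $\beta_\rho=O(\lambda)$, the equation
\begin{equation}\label{duhamel}
\alpha_\eps=\alpha+\int_\eps^{\rho_0}\alpha_\rho\circ\beta_\rho\,\frac{\mathrm d\rho}{\rho}
\end{equation}
defines linear maps $\alpha_\eps$ on $\Pol$ recursively in $\lambda$. By~\eqref{flow}, $\alpha_\rho X^{(\rho)}$ does not depend on $\rho$. Therefore
\begin{equation}\label{transport}
X=\alpha_\eps X^{(\eps)},\qquad\text{and in particular}\qquad \T_L(B)=\alpha_\eps\T_{L_\eps}(B)\quad(B\in\I_x).
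\end{equation}

Every interacting time-ordered product is, at each order, a finite sum of $\star$-products of free ones. Step 1 thus shows that $X^{(\eps)}$ and $\T_{L_\eps}(B)$ are admissible families, where $B$ may depend smoothly and polynomially on $e$. It also shows that $\beta_\rho$ preserves admissibility.

\emph{Step 3: induction.} We claim that for every admissible $W$ and every $K$, the family $\alpha_\eps W(p,\eps)$ has an expansion of the form~\eqref{ope}. The coefficients $c_{kj}(p)$ are to be smooth in $p$ and polynomial in $e$, and the degree and the remainder estimate uniform in $s$. We prove this modulo $\lambda^r$ by induction in $r$, the case $r=0$ being empty. Assume it modulo $\lambda^r$. It then holds modulo $\lambda^{r+1}$ for all admissible families of order $\lambda$.

Since $K$ is arbitrary, factors $\rho^a(\ln\rho)^j$ can be taken out, and we may assume that $\hat W$ is regular. Put $N=K+1$, and apply Taylor's formula to $v\mapsto\hat W(p,\rho)[\varphi(v\,\cdot)]$ at $v=0$. The terms of order less than $N$ are polynomials in the derivatives of $\varphi$ at the origin. Evaluating at $v=1$, we obtain
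\begin{equation}\label{taylor}
W(p,\rho)=\sum_i b_i(p,\rho)\,\T_1\big(B_i(e)\big)+W'(p,\rho).
\end{equation}
The sum is finite, the $b_i$ are regular, and the $B_i(e)\in\I_x$ are smooth and polynomial in $e$. By the integral form of the remainder,
\[
\hat W''(p,\sigma,\rho)[\varphi]\equiv\sigma^{-N}\,\hat W'(p,\sigma\rho)[\varphi(\sigma\,\cdot)]
\]
is regular, with $\sigma\in[0,1]$ as an additional parameter. It defines an admissible family $W''$ such that $W'(p,\eps)=(\eps/\rho)^N\,W''(p,\eps/\rho,\rho)$ for $\eps\le\rho\le\rho_0$.

In the sum in~\eqref{taylor} we may replace $\T_1(B_i)$ by $\T_{L_\rho}(B_i)$, because the difference is admissible and of order $\lambda$. By~\eqref{transport}, $\alpha_\eps$ maps the resulting sum to $\sum_ib_i(p,\eps)\T_L(B_i(e))$. This has the required form by Taylor expansion of the $b_i$.

For the remaining term, equation~\eqref{duhamel} gives
\begin{equation}\label{rem}
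\alpha_\eps W'(p,\eps)=O(\eps^N)+\int_\eps^{\rho_0}\Big(\frac\eps\rho\Big)^N\alpha_\rho\beta_\rho W''(p,\eps/\rho,\rho)\,\frac{\mathrm d\rho}\rho .
\end{equation}
The family $\beta_\rho W''(p,\sigma,\rho)$ is admissible and of order $\lambda$. Modulo $\lambda^{r+1}$ we therefore have, uniformly in $\sigma$,
\[
\alpha_\rho\beta_\rho W''(p,\sigma,\rho)=\sum_{k\le K}\sum_j\rho^k(\ln\rho)^j\,\T_L\big(c'_{kj}(p,\sigma)\big)+O\big(\rho^{K+1/2}\big).
\]
The error term contributes $O\big(\eps^N\int_\eps^{\rho_0}\rho^{-3/2}\rd\rho\big)=O(\eps^{K+1/2})$ to~\eqref{rem}. With the substitution $\sigma=\eps/\rho$, each of the other terms contributes
\[
\eps^k\int_{\eps/\rho_0}^1\sigma^{N-k-1}(\ln\eps-\ln\sigma)^j\,\T_L\big(c'_{kj}(p,\sigma)\big)\rd\sigma .
\]
Since $k<N$, we can extend this integral down to $\sigma=0$, with an error $O(\eps^N|\ln\eps|^j)$. The extended integral is a polynomial in $\ln\eps$ whose coefficients lie in $\T_L(\I_x)$. They are smooth in $p$ and polynomial in $e$, and do not involve $\rho_0$. This proves the claim.

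Applying the claim to $W=X^{(\eps)}$ gives~\eqref{ope}. The coefficients are unique because the functions $\eps^k(\ln\eps)^j$ with $k\le K$ are linearly independent modulo the remainder, and $\T_L$ is injective on $\I_x$. Finally, by~\eqref{conj} a change of $\mathcal L$ away from $x$ conjugates $X$, for small $\eps$, and all $\T_L(c_{kj})$ with the same element of $\Alg$. It therefore leaves the $c_{kj}$ unchanged.
\end{proof}

\section{Exact Ward identities}

\begin{definition}
A graded derivation $D$ of $\Alg$ is \emph{continuous and local} on an open set $V$ if it extends continuously to $\Pol$, and if for every $F\in\F_V$ we have $D\T_L(F)=\T_L(F')$ with some $F'\in\F$ such that $\supp F'\subseteq\supp F$.
\end{definition}

For $L=0$, locality is the condition imposed in~\cite[Thm.~3]{F19}; we do not require $D$ to be covariant. Continuity is an additional requirement, but it holds for both classes of derivations studied there. Inner derivations are continuous because multiplication is. A derivation $D$ that acts affinely on the basic fields, by differential operators, is a first-order operator on $\Pol$ plus a second-order term whose kernel is the variation of $G^+$. This kernel is graded symmetric, since $D$ preserves the commutator, and its wave front set is contained in that of $G^+$. It is thus smooth, and $D$ is continuous.

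Every continuous local derivation determines a unique map $\dd$ on $\I_V$ such that
\begin{equation}\label{ddef}
D\,\T_L\big(A(x)\big)=\T_L\big((\dd A)(x)\big),\qquad\text{and hence}\qquad D\,\T_L\Big(\int A\Big)=\T_L\Big(\int\dd A\Big).
\end{equation}
To see this, let $f$ tend to a delta distribution in $D\T_L(\int fA)$. By locality, the lowest-order coefficient of the smooth function $x\mapsto D\T_L(A(x))$ is supported at $x$, so it is an integrand. Subtracting $\T_L$ of this integrand and repeating the argument gives $\dd A$ order by order. By~\eqref{ddef}, $\dd$ acts on each $\I_x$ separately, and in particular commutes with multiplication by functions. For $L=0$ we have $\int\dd A=(\mathcal D_1+\mathcal A_1)(\int A)$.

\begin{theorem}\label{thm_main}
There are graded symmetric multilinear maps $\C_n\colon\I^{\otimes n}\to\F$, $n\ge2$, which preserve all quantum numbers and contain no negative powers of $\hbar$, with the following properties. Put $\C(\mathrm e_\otimes^A)=\sum_{n\ge2}\C_n(A^{\otimes n})/n!$, and define the corrected time-ordered products $\tilde\T_n$ by
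\begin{equation}\label{tilde}
\tilde\T\Big[\exp_\otimes\Big(\ih A\Big)\Big]=S_L\big(Z(A)\big),\qquad Z(A)=\int A-\C(\mathrm e_\otimes^A).
\end{equation}
\begin{enumerate}
\item \textbf{Locality:} $\C_n(A_1\otimes\dots\otimes A_n)$ is the integral of a multi-differential operator applied to the coefficient functions of the $A_i$. The $\tilde\T_n$ factorise causally, and $\tilde\T_1(A)=\T_L(\int A)$.
\item \textbf{Covariance:} The $\C_n$ commute with causality-preserving isometric embeddings that identify the backgrounds and interactions near the supports of the $A_i$. In particular, they do not depend on the cutoff of the interaction outside these supports.
\item \textbf{Ward identity:} For every open set $V$, every derivation $D$ that is continuous and local on $V$, and all $A\in\I_V$,
\begin{equation}\label{ward}
D\,\tilde\T_n(A^{\otimes n})=n\,\tilde\T_n\big(\dd A\otimes A^{\otimes(n-1)}\big)\qquad(n\ge1).
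\end{equation}
\item \textbf{Formula for the anomaly:} For $L=0$, the maps in~\eqref{awi} satisfy
\begin{equation}\label{formula}
(\mathcal D+\mathcal A)\big(\mathrm e_\otimes^{Z(A)}\big)=\int\dd A-\C\big(\dd A\otimes\mathrm e_\otimes^A\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The maps $\C_n$ do not depend on $D$. Since every local functional is of the form $F=\int A$, equation~\eqref{formula} determines all $\mathcal D_n+\mathcal A_n$ recursively from $\dd$. For example,
\[
(\mathcal D_2+\mathcal A_2)(F\otimes F)=(\mathcal D_1+\mathcal A_1)\big(\C_2(A\otimes A)\big)-2\,\C_2(\dd A\otimes A).
\]
Field independence of $\tilde\T$ for $L=0$ is the special case of~\eqref{ward} in which $D$ shifts $\Phi$ by a smooth function. What is given up is the freedom to integrate by parts in the arguments $A_i$, known as the action Ward identity. Theorem~\ref{thm_sharp} shows that this cannot be avoided. The interaction $L$ is not modified.
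\end{remark}

\begin{proof}
We first define the local part of a multilinear map, and then subtract it from the connected products. Fix a test function $\chi$ supported in $\ball_1$ with $\chi=1$ near $0$, and put $\chi_{e,\eps}=\chi\circ\psi_{e,\eps}^{-1}$. Call a graded symmetric $n$-linear map $U$ from $\I_V$ to $\Alg$ \emph{expandable} if it has the following two properties. First,
\[
U(fA_1,A_2,\dots,A_n)=\int f(x)\,U_x(A_1;A_2,\dots,A_n)\rd x
\]
for all smooth $f$, with a continuous function $x\mapsto U_x\in\Pol$. Second, for every frame $e$ at $x\in V$,
\begin{equation}\label{expand}
U_x(A_1;\chi_{e,\eps}A_2,\dots,\chi_{e,\eps}A_n)=\sum_{k\le0}\sum_{j\ge0}\eps^k(\ln\eps)^j\,\T_L\big(c_{kj}(e)\big)+o(1),
\end{equation}
with finitely many $c_{kj}(e)\in\I_x$ that are smooth and polynomial in $e$. The average $\langle c_{00}\rangle$ is then an integrand supported in $\supp A_1$. We define the \emph{local part} $\ell U(A_1,\dots,A_n)\in\F$ as the average of $\int\langle c_{00}\rangle$ over all permutations of the $A_i$.

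The operation $\ell$ is linear. We need two further properties. Multiplying $D$ by an odd parameter if necessary, we assume that $D$ is even, and we write $U\circ\dd=\sum_iU(\dots,\dd A_i,\dots)$.
\begin{itemize}
\item[(a)] If $U$ is expandable and vanishes whenever the supports of its arguments have no common point, then $U=\T_L(\ell U)$.
\item[(b)] If $U$ is expandable, then so are $DU$ and $U\circ\dd$, and
\[
\T_L\big(\ell(DU)\big)=D\,\T_L(\ell U),\qquad \ell(U\circ\dd)=(\ell U)\circ\dd .
\]
\end{itemize}
For (a), note that $(1-\chi_{e,\eps})A_i$ vanishes near $x$. The left-hand side of~\eqref{expand} is therefore equal to $U_x(A_1;A_2,\dots,A_n)$ for all $e$ and $\eps$. So it equals $\T_L(\langle c_{00}\rangle)$, and we integrate over $x$. For (b), continuity allows us to apply $D$ to~\eqref{expand}, which by~\eqref{ddef} replaces $c_{kj}$ by $\dd c_{kj}$. The average commutes with $\dd$, and the first relation follows. The second holds because $\dd$ commutes with multiplication by $f$ and by $\chi_{e,\eps}$.

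We now construct the $\C_n$ by induction, taking $V=M$. Assume that $\C_2,\dots,\C_{n-1}$ are given, multi-differential and covariant. Let $\tilde\T^{\rm c}(\mathrm e_\otimes^A)=\T_L^{\rm c}(\mathrm e_\otimes^{Z(A)})$ be the connected part of $\tilde\T$. Its term of order $n$ is
\begin{equation}\label{split}
\tilde\T_n^{\rm c}=U_n-\T_L(\C_n),
\end{equation}
where $U_n$ involves only the $\C_k$ with $k<n$ and contains no negative powers of $\hbar$.

The map $U_n$ is a linear combination of $\star$-products of interacting time-ordered products, whose entries are the $\int A_i$ and contact terms of lower order. In each term exactly one entry depends on $A_1$. After replacing $A_1$ by $fA_1$ and integrating by parts, this entry takes the form $\int fB$, so $(U_n)_x$ exists by~\eqref{point}. If the other $A_i$ are multiplied by $\chi_{e,\eps}$, then $B(x)$ does not change, and all other entries become shrinking functionals of radius $1$. By Theorem~\ref{thm_ope}, $U_n$ is expandable, and we set
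\begin{equation}
\C_n\equiv\ell U_n .
\end{equation}
This map is graded symmetric and preserves quantum numbers. Like $U_n$, it has no negative powers of $\hbar$.

To see that $\C_n$ is multi-differential, take $A_i=f_iB_i$ with fixed monomials $B_i$. Then $(U_n)_x$ is $f_1(x)$ times a $\Pol$-valued distribution in $f_2,\dots,f_n$, of some finite order $r$ that is locally bounded in $x$. If one of $f_2,\dots,f_n$ vanishes at $x$ to order greater than $nr$, the left-hand side of~\eqref{expand} tends to zero, so that $c_{00}=0$. Thus $\langle c_{00}\rangle$ depends only on finite jets of the $f_i$ at $x$. Since it is smooth for all smooth $f_i$, it is a multi-differential operator. In particular $\T_L(\C_n)$ is expandable, and (a) gives $\ell(\T_L(\C_n))=\C_n$. By~\eqref{split},
\begin{equation}\label{minimal}
\ell\,\tilde\T_n^{\rm c}=0\qquad(n\ge2).
\end{equation}
Moreover, $Z$ is additive on integrands with disjoint supports and does not enlarge supports. The factorisation of $\tilde\T$ then follows from~\eqref{causal}, which completes property 1.

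For property 2, Theorem~\ref{thm_ope} allows us to compute $c_{00}(e)$ with the interaction cut off in an arbitrarily small neighbourhood of $x$. Covariance of $\T$ and of the lower $\C_k$, and uniqueness of the coefficients, show that $c_{00}(e)$ is covariant as a function of the frame. Hence $\langle c_{00}\rangle$ is covariant.

We prove property 3 by showing inductively that $N_n\equiv D\tilde\T_n-\tilde\T_n\circ\dd$ vanishes. For $n=1$ this is~\eqref{ddef}. Assume that $N_k=0$ for all $k<n$. Since $D$ is a derivation, the operation $U\mapsto DU-U\circ\dd$ then annihilates every $\star$-product of the $\tilde\T_k$ with $k<n$. The connected product $\tilde\T^{\rm c}_n$ differs from $(\mathrm i/\hbar)^{n-1}\tilde\T_n$ by such products, so
\begin{equation}\label{nc}
(\mathrm i/\hbar)^{n-1}N_n=D\tilde\T_n^{\rm c}-\tilde\T_n^{\rm c}\circ\dd .
\end{equation}
Suppose that the supports of the $A_i$ have no common point. Any $n$ points that do not all coincide split into two non-empty groups, with no point of the second in the causal future of the first, and this is an open condition. By a finite partition of unity we may thus assume that the supports of the $A_i$ split in this way. Then $\tilde\T_n$ and $\tilde\T_n\circ\dd$ factorise, and $N_n(A_1,\dots,A_n)=0$ by the induction hypothesis. Property (a) therefore applies to~\eqref{nc}. Together with (b) and~\eqref{minimal} it gives
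\[
(\mathrm i/\hbar)^{n-1}N_n=D\,\T_L\big(\ell\tilde\T^{\rm c}_n\big)-\T_L\big((\ell\tilde\T_n^{\rm c})\circ\dd\big)=0 .
\]

Finally, by the definition~\eqref{tilde}, the identities~\eqref{ward} are equivalent to
\begin{equation}\label{wardz}
D\,S_L\big(Z(A)\big)=\ih\,\T_L\Big[\Big(\int\dd A-\C(\dd A\otimes\mathrm e_\otimes^A)\Big)\otimes\exp_\otimes\Big(\ih Z(A)\Big)\Big].
\end{equation}
For $L=0$ we subtract~\eqref{awi} with $F=Z(A)$. If the two sides of~\eqref{formula} differed, the term of lowest order in $A$ of their difference would be annihilated by $\T_L$ with a single entry. This map is injective, which proves property 4.
\end{proof}

\section{Quantum gauge theories}

Consider now a gauge theory in the BV--BRST formalism, with classical BRST differential $\s$ and antibracket $(\cdot,\cdot)$. The gauge algebra may be open. Let $V$ be a relatively compact open set such that the cutoff function of the interaction equals $1$ near $J^+(\overline V)\cap J^-(\overline V)$.

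We need the following results of~\cite[Thms.~10, 11]{F19}. If the theory is anomaly-free, $\mathcal A(\mathrm e_\otimes^L)=0$, there is an odd derivation $\sh$ of $\Alg$ such that
\begin{equation}\label{brst}
\sh\,S_L(F)=\ih\,\T_L\Big[[\mathrm e^F]_\hbar\otimes\exp_\otimes\Big(\ih F\Big)\Big]\qquad(F\in\F_V).
\end{equation}
The quantum brackets $[F_1,\dots,F_n]_\hbar$ are supported on the total diagonal and form an $L_\infty$ algebra. The first one is the quantum BRST differential $\q F=[F]_\hbar=\s F+O(\hbar)$, and for even $F$ the second one is $[F,F]_\hbar=(F,F)+O(\hbar)$.

The derivation $\sh$ is the sum of the free BRST differential, which acts linearly on the basic fields, and an inner derivation that can be chosen once for all of $V$. It is therefore continuous and local on $V$. We denote the corresponding map $\dd$ on $\I_V$ also by $\q$. It satisfies $\q\int A=\int\q A$, and $\q^2=0$ because $\int f\q^2A=0$ for all $f$. A \emph{local observable} is an even integrand with $\q A=0$. The basic example is a BRST-invariant composite operator multiplied by an arbitrary test function.

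\begin{theorem}\label{thm_gauge}
Assume only that $\mathcal A(\mathrm e_\otimes^L)=0$, and let $\C$ be the contact terms of Theorem~\ref{thm_main}.
\begin{enumerate}
\item For every local observable $A\in\I_V$, of any ghost number, the generating functional
\[
\T_L\Big[\exp_\otimes\Big(\ih\int A-\ih\,\C(\mathrm e_\otimes^A)\Big)\Big]
\]
is $\sh$-invariant. It changes by an $\sh$-exact term if $A$ is replaced by $A+\q B$ with $B\in\I_V$.
\item For all even $A\in\I_V$, invariant or not,
\begin{equation}\label{linf}
\Big[\exp\Big(\int A-\C(\mathrm e_\otimes^A)\Big)\Big]_\hbar=\int\q A-\C\big(\q A\otimes\mathrm e_\otimes^A\big).
\end{equation}
That is, $Z$ is an $L_\infty$ morphism, with surjective linear part, from the complex $(\I_V,\q)$ with vanishing higher brackets to the $L_\infty$ algebra of quantum brackets.
\item If $A$ and $A'$ are local observables, there is a local observable $AA'+O(\hbar)$.
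\end{enumerate}
\end{theorem}

\begin{remark}
For local observables, part 1 is the conclusion of~\cite[Thm.~12(3)]{F19} without the assumption $H^1(\s)=\{0\}$ and without a contracting homotopy. It applies to gauge groups with abelian factors whenever the gauge anomaly cancels. In addition, the contact terms are covariant and independent of the cutoff, which for these terms answers a question raised in~\cite[Sect.~5]{F19}. By part 2, the quantum antibracket of local observables is always exact: $[\int A,\int A']_\hbar=\q\,\C_2(A\otimes A')$. Part 3 shows that the classical local observables which extend to the quantum theory form an algebra, whatever $H^1(\s)$ is.
\end{remark}

\begin{proof}
Invariance is~\eqref{ward} for $D=\sh$. For odd $B$ put $A_\tau=A+\tau\q B$, so that $\q A_\tau=0$. The polarised form of~\eqref{ward} gives
\[
\partial_\tau\,\tilde\T\Big[\exp_\otimes\Big(\ih A_\tau\Big)\Big]=\ih\,\tilde\T\Big[\q B\otimes\exp_\otimes\Big(\ih A_\tau\Big)\Big]=\ih\,\sh\,\tilde\T\Big[B\otimes\exp_\otimes\Big(\ih A_\tau\Big)\Big],
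\]
and integration over $\tau\in[0,1]$ proves part 1. Part 2 follows by comparing~\eqref{wardz} with~\eqref{brst} for $F=Z(A)$, as in the proof of~\eqref{formula}.

For part 3, take a test function $\nu$ supported in $\ball_1$ with integral $1$, and apply Theorem~\ref{thm_ope} to
\[
X(e,\eps)=\T_L\big(A(x)\big)\star\T_L\Big(\eps^{-m}\int(\nu\circ\psi_{e,\eps}^{-1})A'\Big).
\]
Since $\sh X=0$, uniqueness of the coefficients gives $\q c_{00}=0$. At $\hbar=0$, $X$ is a pointwise product of classical interacting fields. These factorise~\cite[Sect.~2]{F19}, so at this order $X$ converges to $\T_L((AA')(x))$. Hence $\langle c_{00}\rangle=AA'+O(\hbar)$ is the required observable.
\end{proof}

It is natural to ask for more. One might hope to remove also the anomaly with one argument, to have contact terms that depend only on the functionals $\int A_i$, or to treat all $F\in\F$ with $\q F=0$, whose integrand is invariant only up to a divergence. Each of these fails already for free fields.

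\begin{theorem}\label{thm_sharp}
The following hold with $L=0$.
\begin{enumerate}
\item There are a continuous local derivation and a classically invariant integrand $A$ such that no integrand $A+O(\hbar)$ is annihilated by $\dd$.
\item For the massless scalar field in Minkowski spacetime, no contact term $\C_2$ satisfies~\eqref{ward} for $D=\sh$ if it depends only on the functionals $\int A_1$ and $\int A_2$ and vanishes when these have disjoint supports.
\item In every dimension $m\ge2$ there are an anomaly-free theory and an even $F\in\F$ of ghost number zero with $\q F=0$, such that $S(\tau F-\frac12\tau^2G+O(\tau^3))$ is not $\sh$-invariant for any local functional $G$ that is a power series in $\hbar$.
\end{enumerate}
\end{theorem}

\begin{remark}
The first example is the familiar Schwinger term. The second is a version of the known conflict between the Leibniz rule and the field equation; compare~\cite[Sect.~2.1]{HW05}. It shows that the contact terms of~\cite[Thm.~12]{F19}, too, must be read as functions of integrands if they are to be local, in agreement with the fact that the homotopy used there acts on jet space. The third example shows that, for functionals invariant only up to a divergence, some additional hypothesis is necessary.
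\end{remark}

\begin{proof}
We use null coordinates $\xi=x^0-x^1$ and $\eta=x^0+x^1$.

For part 1, let $\Psi$ be the right-moving component of a massless Dirac field in two-dimensional Minkowski spacetime. Its anticommutator is proportional to $\delta(\xi-\xi')$, and its two-point function is $\kappa/(\xi-\xi'-\mathrm i0)$ with a constant $\kappa\ne0$. Setting $D\Psi=\mathrm i\xi\Psi$ and $D\Psi^\dagger=-\mathrm i\xi\Psi^\dagger$, and leaving the left-moving component invariant, thus defines a continuous local derivation. The integrand $A=f\Psi^\dagger\Psi$ with $f\ne0$ is classically invariant. However,
\[
D\,{:}\Psi^\dagger(x)\Psi(x'){:}=-\mathrm i(\xi-\xi')\,\Psi^\dagger(x)\star\Psi(x')=-\mathrm i(\xi-\xi')\,{:}\Psi^\dagger(x)\Psi(x'){:}+\hbar\kappa ,
\]
so that $\dd A=\hbar\kappa f$. The classical variation of an integrand has no field-independent term. No correction of order $\hbar$ can therefore cancel $\dd A$.

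For part 2, we have $\sh\phi=0$ and $\sh\phi^\ddagger=P\phi$ with $P=\Box$, so every $\sh$-exact functional vanishes at $\Phi=0$. Take test functions $f$ and $h$ with $f=1$ near $\supp h$ and $\int h=1$. The Ward identity for the arguments $f\phi^\ddagger$ and $h\phi$ states that $\tilde\T_2(fP\phi\otimes h\phi)$ is $\sh$-exact. Now $\int fP\phi=\int(Pf)\phi$, and the supports of $Pf$ and $h$ are disjoint, so the contact term would vanish. The value of $\tilde\T_2(fP\phi\otimes h\phi)$ at $\Phi=0$ would then be the Feynman propagator smeared with $Pf$ and $h$. This equals $\pm\mathrm i\hbar\int fh\ne0$, a contradiction.

For part 3, take a massless scalar field on the product of two-dimensional Minkowski spacetime with a flat torus of dimension $m-2$. The auxiliary functions below are constant along the torus, and on them $P=-4\partial_\xi\partial_\eta$. Let $u=u(\xi)$ be smooth, with $u=0$ for $|\xi|\le1$ and $u=1$ for $|\xi|\ge2$. Since $Pu=0$, the shift of $\phi$ by $u$ is a global symmetry. As in~\cite[Sect.~4]{F19}, we describe it by a constant odd ghost $\theta$, with total action $\int(\frac12\phi P\phi-\theta u\phi^\ddagger)$. Then
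\[
\s\phi=\theta u,\qquad\s\phi^\ddagger=P\phi,\qquad\s\theta=0 .
\]
The theory is anomaly-free since $L=0$, and $\sh$ acts on functionals as $\s$ does.

Choose $w=a(\eta)b(\xi)$ with compactly supported $a$ and $b$, where $a=1$ near $0$ and $b=1$ on $[-2,2]$. Then $Pw$ is supported in $|\xi|\ge2$, so that $uPw=Pw$. Choose also a test function $v$ with $\int v\neq0$, supported where $w=1$ and $|\xi|<1$, and put
\[
F=\int\Big[\frac12(Pw+v)\phi^2+\theta w\phi^\ddagger\Big].
\]
We have $\s F=\theta\int[(Pw)\phi-wP\phi]=0$. Since $\T_1(F)$ differs from $F$ by a constant, also $\q F=0$.

By~\eqref{brst} at order $\tau^2$, invariance would require $[F,F]_\hbar=\q G$. At order $\hbar^0$ this says that
\begin{equation}\label{obstruction}
(F,F)=-2\theta\int w\,(Pw+v)\,\phi
\end{equation}
is the BRST transform of a local functional of ghost number zero. Such a functional has the form $G_0[\phi]+\theta G_1[\phi,\phi^\ddagger]$ with $G_1$ linear in $\phi^\ddagger$. On solutions of $P\phi=0$, its BRST transform is $\theta\int u\,\delta G_0/\delta\phi$.

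Now compare the solution $\phi=0$ with a solution $\phi=\phi_1(\xi)$ that is supported in $|\xi|<1$ and equals $1$ on $\supp v$. They agree near $\supp u$. Since $G_0$ is local, $\theta\int u\,\delta G_0/\delta\phi$ takes the same value on both. But~\eqref{obstruction} takes the values $0$ and $-2\theta\int v\ne0$. Hence $(F,F)$ is not exact.
\end{proof}

\section{Summary and Outlook}

We have constructed time-ordered products of local operators whose connected parts have vanishing local part in the short-distance expansion. This condition is compatible with every continuous local derivation. As a consequence, the Ward identity for any number of operators follows from the transformation law of a single one. For anomaly-free gauge theories we obtained gauge-invariant, covariant and cutoff-independent contact terms for all local observables, with no assumption on the BRST cohomology.

Two questions remain open. The first is which classical observables extend to the quantum theory when $H^1(\s)\ne\{0\}$. Theorem~\ref{thm_gauge} reduces this to a set of generators, and the first example of Theorem~\ref{thm_sharp} shows that invariant operators can be obstructed. The second concerns functionals that are invariant only up to a divergence. Our counterexample uses a constant ghost, and we do not know whether such functionals can be obstructed in theories that have only local gauge symmetries.

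\begin{thebibliography}{99}\small
\bibitem{BBH00} G.~Barnich, F.~Brandt, M.~Henneaux, Local BRST cohomology in gauge theories, Phys. Rep. 338 (2000) 439.
\bibitem{BD08} F.~Brennecke, M.~D\"utsch, Removal of violations of the Master Ward Identity in perturbative QFT, Rev. Math. Phys. 20 (2008) 119.
\bibitem{BDFR24} R.~Brunetti, M.~D\"utsch, K.~Fredenhagen, K.~Rejzner, Unitary, anomalous Master Ward Identity and its connections to the Wess--Zumino condition, BV formalism and $L_\infty$-algebras, arXiv:2210.05908.
\bibitem{BF00} R.~Brunetti, K.~Fredenhagen, Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds, Commun. Math. Phys. 208 (2000) 623.
\bibitem{DB02} M.~D\"utsch, F.-M.~Boas, The Master Ward Identity, Rev. Math. Phys. 14 (2002) 977.
\bibitem{DF04} M.~D\"utsch, K.~Fredenhagen, Causal perturbation theory in terms of retarded products, and a proof of the Action Ward Identity, Rev. Math. Phys. 16 (2004) 1291.
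\bibitem{FR13} K.~Fredenhagen, K.~Rejzner, Batalin--Vilkovisky formalism in perturbative algebraic quantum field theory, Commun. Math. Phys. 317 (2013) 697.
\bibitem{F19} M.~B.~Fr\"ob, Anomalies in time-ordered products and applications to the BV--BRST formulation of quantum gauge theories, Commun. Math. Phys. 372 (2019) 281, arXiv:1803.10235.
\bibitem{F21} M.~B.~Fr\"ob, Recursive construction of the operator product expansion in curved space, arXiv:2007.15668.
\bibitem{FH16} M.~B.~Fr\"ob, J.~Holland, All-order existence of and recursion relations for the operator product expansion in Yang--Mills theory, arXiv:1603.08012.
\bibitem{FHH16} M.~B.~Fr\"ob, J.~Holland, S.~Hollands, All-order bounds for correlation functions of gauge-invariant operators in Yang--Mills theory, arXiv:1511.09425.
\bibitem{GKW24} D.~Gaiotto, J.~Kulp, J.~Wu, Higher operations in perturbation theory, arXiv:2403.13049.
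\bibitem{H07} S.~Hollands, The operator product expansion for perturbative quantum field theory in curved spacetime, Commun. Math. Phys. 273 (2007) 1, arXiv:gr-qc/0605072.
\bibitem{H08} S.~Hollands, Renormalized quantum Yang--Mills fields in curved spacetime, Rev. Math. Phys. 20 (2008) 1033, arXiv:0705.3340.
\bibitem{HW01} S.~Hollands, R.~M.~Wald, Local Wick polynomials and time ordered products of quantum fields in curved spacetime, Commun. Math. Phys. 223 (2001) 289.
\bibitem{HW02} S.~Hollands, R.~M.~Wald, Existence of local covariant time ordered products of quantum fields in curved spacetime, Commun. Math. Phys. 231 (2002) 309, arXiv:gr-qc/0111108.
\bibitem{HW05} S.~Hollands, R.~M.~Wald, Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes, Rev. Math. Phys. 17 (2005) 227, arXiv:gr-qc/0404074.
\bibitem{Hor} L.~H\"ormander, The Analysis of Linear Partial Differential Operators I, 2nd ed., Springer, 1990.
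\bibitem{N09} N.~M.~Nikolov, Anomalies in quantum field theory and cohomologies of configuration spaces, arXiv:0903.0187.
\end{thebibliography}

\end{document}
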